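# Strong Tunneling and Coulomb Oscillations in a Single-Electron Transistor at Finite Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gate modulation of the current through a single-electron transistor with a large dimensionless tunnel conductance $g$. The result, including its prefactor, holds to leading order in $1/g$ for any asymmetry of the junctions and any ratios of the bias $eV$, temperature $T$ and charging energy $E_C$. It is obtained by classifying the saddle points of the real-time action and evaluating the fluctuation determinant out of equilibrium. For $T,eV\ll E_C$ we find every harmonic of the oscillations. In a symmetric transistor at $T=0$ the current modulation has a plateau for $eV\ll E_C$. At higher bias it decays as $\exp[-\pi\,{\rm Si}(\pi/2)\,eV/2E_C]$, more slowly than the noise temperature would suggest.

---

The current through a single-electron transistor oscillates with the gate voltage because the charge of its central island is discrete [1]. The strength of the effect depends on the junction resistances $R_{L,R}$ through $g=h/e^2R_0$, where $1/R_0=1/R_L+1/R_R$. The parameter $\alpha_t=g/4$ is also in use. For $g\gg1$ the charge fluctuates strongly, and the natural description is the phase action of Ambegaokar, Eckern and Schön (AES) [2]. In this model the oscillations survive with an amplitude proportional to $e^{-g/2}$ [3].

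Chouvaev, Kuzmin, Golubev and Zaikin [4] observed such oscillations for $\alpha_t$ up to 8.3. Their gate-averaged $I$–$V$ curves agreed with the quasiclassical Langevin theory [5]. The modulation agreed only qualitatively: its prefactor was known with limited accuracy, and its temperature scale was two to three times lower than predicted. What is the gate-dependent part of the $I$–$V$ curve at large $g$?

Near equilibrium the answer has since been found. The oscillations are due to Korshunov instantons [6], whose statistical weight is known [7]. Exact scaling functions have been proposed for the thermodynamics [8], and the first harmonic of the linear conductance was calculated in Refs. [9]. Burmistrov [10] added the second harmonic. He also obtained an $I$–$V$ curve for $eV\ll E_C$ from the *equilibrium* phase correlator, which is justified when one junction is a weak probe.

When both junctions conduct comparably, the bias changes the instantons themselves. Titov and Gutman [11] constructed real-time instantons for a biased dot and showed that their action keeps its equilibrium value. Dotdaev, Rodionov and Tikhonov [12] extended this to general stationary distributions. To obtain a current one also needs the fluctuation determinant and the domain of integration over these complex trajectories. To our knowledge neither has been found out of equilibrium.

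Here we find both and derive the modulated current, Eqs. (18)–(20). The work is analytical and uses the saddle-point method at the level of rigor customary in instanton calculations.

*Model.* We set $\hbar=k_B=1$. The electrons in the leads and on the island have Fermi distributions at temperature $T$, and the external impedance is zero. Let $w_j=R_0/R_j$ and $R_\Sigma=R_L+R_R$. All potentials are counted from the one the island would have in an Ohmic voltage divider. The chemical potentials of the leads are then
$$\mu_L=w_ReV,\qquad \mu_R=-w_LeV .$$
The electrostatic energy of $N$ excess electrons is $E_C(N-\theta/2\pi)^2$, where $e\theta/2\pi$ is the charge induced by the gate and both leads. Tunneling is described by the kernels
$$a_j(t)=\frac{\pi^2T^2e^{i\mu_jt}}{\sinh^2\pi Tt},\qquad a=w_La_L+w_Ra_R. \tag{1}$$
Since $\sum_jw_j\mu_j=0$, we have $a(t)=t^{-2}+O(1)$ at small $t$.

The Keldysh contour runs forward just above the real axis and returns just below it, so it encloses a thin strip. For any function $X$ on the contour we write ${\rm Res}\,X=\oint X\,dt/2\pi i$, taken counterclockwise. Let $u=e^{i\phi}$ be the phase factor that raises $N$, and let $\bar u=1/u$. On both branches $u$ tends to the same constant as $t\to-\infty$. The AES weight of a trajectory [2] is $\exp(-S_t-S_C-i\theta W)$, with
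$$S_t=g\,{\rm Res}_t{\rm Res}_{t'}\,\bar u(t)\,a(t-t')\,u(t'),\qquad S_C=\frac{g}{2\Omega}{\rm Res}\,(\dot u/u)^2 . \tag{2}$$
Here $W={\rm Res}(\dot u/u)$ is the winding number and $\Omega=gE_C/\pi$ is the inverse $RC$ time. The double pole in $S_t$ is understood as a finite part.

The current through junction $j$ is
$$I_j=-\frac{i}{eR_j}{\rm Res}(a_jK).$$
The contour here surrounds the whole real axis, and $K(t)$ equals $\langle\bar u(t)u(0)\rangle$ below the axis and $\langle u(0)\bar u(t)\rangle$ above it. Setting $K=1$ gives Ohm's law. In the stationary state $I=I_L=-I_R=w_RI_L-w_LI_R$, so
$$I=-\frac{i}{eR_\Sigma}\,{\rm Res}\,[(a_L-a_R)K]. \tag{3}$$

We take $g\to\infty$ at fixed $T/E_C$, $eV/E_C$ and $w_j$. On the relevant trajectories $S_t\sim g$ and $S_C\sim1$. We therefore expand about the saddle points of $S_t$ and evaluate $S_C$ and the observable on them. We also keep $S_C$ in the quadratic fluctuations, where it provides the cutoff $\Omega$.

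*Theory.* The calculation has four steps.

**(i) Saddle points.** For $t$ inside the contour define
$$(PX)(t)={\rm Res}_{t'}\,a(t-t')X(t'),\qquad(\bar PX)(t)={\rm Res}_{t'}\,X(t')\,a(t'-t).$$
The functions $\xi=Pu$ and $\bar\xi=\bar P\bar u$ are analytic inside. On the contour, the finite parts of the same integrals equal $\xi-\dot u/2$ and $\bar\xi-\dot{\bar u}/2$. Hence
$$S_t=gW/2+g\,{\rm Res}(u\bar\xi), \tag{4}$$
and stationarity under $u\to ue^{\varphi}$ gives
$$\dot u=\xi-\bar\xi u^2 . \tag{5}$$

This is a Riccati equation with analytic coefficients. Its solution is $u=\psi_1/\psi_2$, where $\dot\psi_1=\xi\psi_2$ and $\dot\psi_2=\bar\xi\psi_1$. Thus every saddle point continues meromorphically into the strip.

Let $u$ have $n_+$ zeros and $n_-$ poles there, so that $W=n_+-n_-$. The product $u\bar\xi$ is singular only at the poles of $u$. By (5) it equals $\bar u\xi-\dot u/u$, whose residue at such a point is the order of the pole. Equation (4) becomes
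$$S_t=\frac g2\,(n_++n_-). \tag{6}$$
At any bias, therefore, no saddle point, real or complex, has an action below $g|W|/2$.

For $W>0$ this value is reached only if $n_-=0$. Then $\xi=\dot u$, and (5) requires $\bar\xi=0$. If $\bar u$ has simple poles at $t_1,\dots,t_W$ with residues $B_i$, this condition reads
$$\dot{\bar u}+\sum_iB_i\,a(t_i-t)=0 .$$
To integrate it, introduce
$$F(s)=\frac1s+\int_0^s\Big[\frac1{x^2}-a(-x)\Big]dx,\qquad f(s)=F(s)+f_0,\qquad f_0=F(\infty)^* . \tag{7}$$
On the real axis $a(-t)=a(t)^*$ and $|a(t)|\le t^{-2}$. It follows that
$$F(-s)=-F(s)^*,\qquad {\rm Re}\,F(s)>0\ \ (s>0),\qquad {\rm Re}\,f_0>0, \tag{8}$$
and that $f(-\infty)=0$. Up to an irrelevant constant factor, the leading saddle points are
$$\bar u(t)=1+\sum_{i=1}^WB_i\,f(t-t_i). \tag{9}$$
These are instantons of the kind found in Refs. [11,12]. The sectors with $W<0$ give the complex conjugate contributions to the current.

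**(ii) Fluctuations.** Put $u\to ue^\varphi$ around (9). Since $\bar\xi=0$ and $u$ is analytic inside, Eqs. (2) and (4) give
$$S^{(2)}=g\,{\rm Res}\big[\dot\varphi^2/2\Omega-u\varphi\,\bar P(\bar u\varphi)\big]. \tag{10}$$
Split $\varphi=\varphi_++\varphi_-$ into parts analytic inside and outside the contour. The part $\varphi_+$ is common to the two branches, and $\varphi_-$ is the Cauchy integral of their difference.

For $\varphi=\varphi_+$ the integrand of (10) is analytic, so there is no $\varphi_+\varphi_+$ term. The $\varphi_-\varphi_-$ term then drops out of the determinant. The mixed term is $-g\,{\rm Res}(\varphi_-L\varphi_+)$, where
$$L\varphi=L_0\varphi+\sum_ik_i(t)\,[\varphi(t)-\varphi(t_i)],\qquad L_0=\frac{\partial_t^2}{\Omega}+\partial_t, \tag{11}$$
and $k_i=uB_i\dot f(t-t_i)$. Near $t_i$ we have $k_i\simeq-1/(t-t_i)$. The Gaussian integral, normalized to the one around $u=1$, is $1/\mathcal D$. Here $\mathcal D=\det(LL_0^{-1})$, and $L_0^{-1}$ is the retarded kernel $1-e^{-\Omega(t-t')}$, $t>t'$.

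To evaluate $\mathcal D$, take the $t_i$ real. The kernel of $LL_0^{-1}-1$ is bounded, so we may omit infinitesimal symmetric intervals around the $t_i$ and treat the two terms in the bracket of (11) separately. The first is multiplication by $U=\sum_ik_i=u\dot{\bar u}$. It gives a Volterra operator with unit determinant. The second has rank $W$. Therefore
$$\mathcal D=\det\frac{\partial\Delta_i}{\partial c_j},\qquad\Delta_i=c_i-\varphi(t_i),$$
where $\varphi$ is the retarded solution of $(L_0+U)\varphi=\sum_jc_jk_j$.

For $\Omega=\infty$ this solution is
$$\chi=u\sum_jc_jB_jf(t-t_j),\qquad\chi(t_i)=c_i .$$
At finite $\Omega$ the remainder $\rho=\varphi-\chi$ obeys $(L_0+U)\rho=-\ddot\chi/\Omega$. Away from the $t_i$ it is of order $1/\Omega$, up to logarithms. Near $t_i$, in the variable $x=\Omega(t-t_i)$, the equation becomes
$$\rho''+\rho'-\rho/x=-\ddot\chi(t_i)/\Omega^2 .$$
One homogeneous solution is $x$. The other grows exponentially as $x\to-\infty$ and is excluded by matching to earlier times. Direct substitution shows that
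$$\rho=-\Omega^{-2}\ddot\chi(t_i)\,(1+x\ln|x|)+{\rm const}\cdot x .$$
Thus $\Delta_i=-\rho(t_i)=\ddot\chi(t_i)/\Omega^2$, and to leading order
$$\mathcal D=\Omega^{-2W}\det M,\qquad M_{ij}=\partial\ddot\chi(t_i)/\partial c_j . \tag{12}$$
The matrix $M$ is generically nonsingular, since $M\simeq{\rm diag}(2/B_i^2)$ when the $B_i$ are uniformly small.

The determinant (12) still includes the $2W$ modes tangent to the family (9), which must be replaced by collective coordinates. These modes are
$$\varphi=-\chi+\sum_ik_i\,\delta t_i,\qquad c_j=\delta B_j/B_j .$$
On them only the first term of (10) survives. Its mixed part is $-(g/\Omega)\sum_{ij}\delta t_iM_{ij}c_j$, and it has no $cc$ part. Mixing with the other modes changes this form only at higher order in $1/\Omega$.

Let $m$ be the density, in the coordinates $t_i$ and $\ln B_i$, left by integrating over all the other modes. Equating the two expressions for the full Gaussian integral gives, up to orientation,
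$$m\,\frac{(2\pi i)^W}{(g/\Omega)^W\det M}=\frac{\Omega^{2W}}{\det M}.$$
All dependence on the bias is in $\det M$, which cancels. Including $e^{-S_t}$, we obtain the weight of the instantons:
$$e^{-S_C}\prod_{i=1}^W\nu e^{-i\theta}\,dt_i\,\frac{dB_i}{2\pi iB_i},\qquad \nu=g\Omega e^{-g/2}=\frac{g^2E_C}{\pi}\,e^{-g/2}. \tag{13}$$

**(iii) Domain of integration and one instanton.** Consider first $V=0$. With $z=e^{2\pi Tt}$ and $z_i=e^{2\pi Tt_i}$ we have $f(t)=2\pi T/(1-1/z)$, and (9) becomes
$$\bar u=\prod_i\frac{1-z/p_i}{1-z/z_i},$$
where $p_i$ are the poles of $u$. At fixed $z_i$ the residue $B_i$ is proportional to $\prod_j(1-z_i/p_j)$. Hence
$$\prod_i\frac{dB_i}{B_i}=\det\Big[\frac{z_i}{p_j(p_j-z_i)}\Big]\prod_jdp_j . \tag{14}$$
On the Matsubara circle $|z|=1$ a real phase means $p_i=1/z_i^*$. Then (13) reduces to
$$e^{-S_C-i\theta W}\,\frac{\kappa^W}{W!}\det\Big[\frac1{1-z_iz_j^*}\Big]\prod_i\frac{d^2z_i}{\pi},\qquad\kappa=\frac{\nu}{2\pi T}.$$
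This is the known equilibrium measure, including its numerical factor (Refs. [7]; Eqs. (18) and (19) of Ref. [10]). Its positivity fixes the orientation in (13).

In this domain each zero runs over the inside of the contour and its pole runs over the outside, the two meeting on the contour. The integrand is holomorphic, so only this property matters when the circle is stretched into the Keldysh contour. As $t_i$ crosses the thin strip from the lower branch to the upper one, its pole must travel around the turning point. We may therefore take real $t_1<\dots<t_W$ and let $p_i$ run counterclockwise around the part of the real axis later than $t_i$.

For $W=1$ write $B=-1/(b+f_0)$, so that $\bar u\propto F(t-t_1)-b$. Near $t_1$ we have $\dot u/u=1/(t-t_1)+b+\dots$, which gives $S_C=\pi b/E_C$. At $V=0$ the path just described can be taken along the imaginary $b$ axis.

By (8), $F(t-t_1)-b$ has no real zeros for imaginary $b$ at *any* bias. The same path therefore remains a family of saddle points as $V$ increases. By (6), no saddle point of smaller action can appear. The contribution to the correlator is $e^{-i\theta}K_1$, with
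$$K_1(t-t')=\nu\int dt_1\int_{-i\infty}^{i\infty}\frac{db}{2\pi i}\,\frac{e^{-\pi b/E_C}}{b+f_0}\,\frac{F(t-t_1)-b}{F(t'-t_1)-b}.$$
Close the path to the right. Without the last fraction the integral vanishes, as the Keldysh normalization requires. With it, the only pole enclosed is $b=F(t'-t_1)$, and only for $t_1<t'$. We find
$$K_1(t)=\nu\int_0^\infty ds\,e^{-\pi F(s)/E_C}\Big[\frac{f(s+t)}{f(s)}-1\Big]. \tag{15}$$

**(iv) Any number of instantons.** Now let $T,eV\ll E_C$ with $T>0$, and start again from $V=0$. The factor $e^{-S_C}$ vanishes as $p_j\to z_j$ from the right. Each loop can thus be closed to the right of $z_j$, after which $S_C$ may be dropped. The observable is
$$\bar u(t)u(t')=\prod_j\frac{(p_j-z)(z_j-z')}{(p_j-z')(z_j-z)},\qquad z'=e^{2\pi Tt'} .$$
We integrate (14) column by column. The loop of $p_j$ encloses the $z_i$ with $i>j$, and it encloses $z'$ if $t'>t_j$. Absorbing the factor $(z_i-z')/(z_i-z)$ into row $i$, we get
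$$\oint\prod_i\frac{dB_i}{2\pi iB_i}\,\bar u(t)u(t')=\det\big[\mathbf 1_{i>j}+r_i\mathbf 1_{t'>t_j}\big]=(-1)^{W-1}r_1\,\mathbf 1_{t'>t_W}, \tag{16}$$
where
$$r_i=\frac{z_i(z'-z)}{z'(z-z_i)}=\frac{f(t-t_i)}{f(t'-t_i)}-1 .$$
To verify the second equality in (16), note that the last column vanishes unless $t'>t_W$. In that case subtract it from the other columns and expand along the first row.

To pass to finite bias, define $r_i$ by its second form and put $y_i=B_if(t'-t_i)$. Then $dB_i/B_i=dy_i/y_i$, and (9) gives
$$\bar u(t)u(t')=1+\frac{\sum_ky_kr_k}{1+\sum_iy_i}.$$
The coefficient of each $r_k$ in (16) is the integral of a bias-independent holomorphic form over a closed cycle. So is the term without $r_k$. These integrals do not change when the cycle is deformed continuously, and the final expression in (16) therefore continues analytically to finite $V$. Integrating over $t_1<\dots<t_W<t'$ gives the coefficient of $e^{-iW\theta}$:
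$$K_W(t)=\nu\int_0^\infty ds\,\frac{(-\nu s)^{W-1}}{(W-1)!}\Big[\frac{f(s+t)}{f(s)}-1\Big]. \tag{17}$$

It remains to insert (15) and (17) into (3). The simple pole of $a_L-a_R$ at $t=0$ is cancelled by the zero of the bracket, so only the pole at $t=-s$ contributes. With $\bar I(V)$ denoting the gate-averaged current, our main result is
$$I=\bar I(V)+\frac{2}{eR_\Sigma}\sum_{W\ge1}{\rm Im}\big(A_We^{-iW\theta}\big), \tag{18}$$
$$\boxed{\;A_1=\frac{g^2E_C}{\pi}e^{-g/2}\int_0^\infty ds\,\frac{\pi^2T^2}{\sinh^2\pi Ts}\,\frac{e^{-i\mu_Ls}-e^{-i\mu_Rs}}{F(s)+F(\infty)^*}\;e^{-\pi F(s)/E_C}\;} \tag{19}$$
where $F$ is given by (7). For $T,eV\ll E_C$ and $T>0$, every harmonic is given at leading order by
$$A_W=\nu\int_0^\infty ds\,\frac{(-\nu s)^{W-1}}{(W-1)!}\,\frac{\pi^2T^2}{\sinh^2\pi Ts}\,\frac{e^{-i\mu_Ls}-e^{-i\mu_Rs}}{F(s)+F(\infty)^*}. \tag{20}$$

*Results and Discussion.* We first compare with the known limits. For $V\to0$ one has $F=\pi T\coth\pi Ts$, and (20) gives the oscillating part of the linear conductance:
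$$R_\Sigma\,\delta G=2\sum_{W\ge1}(-1)^W\,W\zeta(W+1)\,\kappa^W\cos W\theta . \tag{21}$$
The term $W=1$ is the result of Refs. [9], and the term $W=2$ agrees with Eq. (42) of Ref. [10]. The higher terms appear to be new.

In the probe limit $w_L\to0$ the function $F$ again takes its equilibrium form. Then
$$A_W=-\frac{\nu\kappa^{W-1}}{(W-1)!}\Big[\Psi^{(W-1)}\Big(1+\frac{ieV}{2\pi T}\Big)-\Psi^{(W-1)}(1)\Big],$$
where $\Psi$ is the digamma function. For $W=1,2$ this reproduces the oscillating terms of Eqs. (41) and (47) of Ref. [10].

There is also a check at all $W$. At $V=0$, Eq. (17) gives the zero Matsubara component of $1+\sum_WK_We^{-iW\theta}$ as $1/(1+\kappa e^{-i\theta})$. The same value follows from the instanton partition function of Lukyanov and Werner, their Eq. (A18) [8].

We now turn to the symmetric transistor, the case studied in Ref. [4]. Here $F$ is real and the first harmonic is a pure cosine. At $T=0$ and $V>0$, the substitution $x=eVs/2$ in (19) gives
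$$\delta I=-\frac{4\nu}{eR_\Sigma}\,Y\Big(\frac{\pi eV}{2E_C}\Big)\cos\theta,\qquad Y(\lambda)=\int_0^\infty dx\,\frac{\sin x}{x^2}\,\frac{e^{-\lambda\Phi(x)}}{\Phi(x)+\pi/2}, \tag{22}$$
where $\Phi(x)={\rm Si}(x)+(\cos x)/x$ and ${\rm Si}$ is the sine integral.

For $eV\ll E_C$ the amplitude is independent of the bias, with $Y(0)\approx0.72$. Using the equilibrium correlator, as in Eqs. (45) and (46) of Ref. [10], amounts to replacing $\Phi+\pi/2$ by $1/x$. That would give $Y(0)=\pi/2$, more than twice the correct value, however large $g$ is.

For $eV\gg E_C$ the integral is dominated by the minimum of $\Phi$. Since $\Phi'=-\cos x/x^2$ oscillates with a decreasing envelope, the absolute minimum is at $x=\pi/2$. There $\Phi_0={\rm Si}(\pi/2)\approx1.371$ and $\Phi''=4/\pi^2$, so Laplace's method gives
$$Y(\lambda)\simeq\frac{\sqrt{8/\pi\lambda}}{\Phi_0+\pi/2}\,e^{-\lambda\Phi_0}. \tag{23}$$

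This decay is not described by an effective temperature. In equilibrium the oscillations fall off as $e^{-\pi^2T/E_C}$ [7,13]. The low-frequency noise of the symmetric transistor corresponds to $T^*=(eV/4)\coth(eV/4T)$, and indeed $F(\infty)=\pi T^*$. At $T=0$, substituting $T^*$ for $T$ would give the exponent $2.47\,eV/E_C$, whereas (23) gives $2.15\,eV/E_C$. The decay is governed by fluctuations at the finite time $s=\pi/eV$, where $F$ lies below its long-time limit.

The limiting forms of (19) are collected in Table I.

**Table I.** Amplitude of the current modulation in a symmetric transistor, in units of $\nu/eR_\Sigma$. Here $\tau=\pi^2T/E_C$.

| Regime | Amplitude |
|---|---|
| $eV\ll T\ll E_C$ | $\pi eV/6T$ |
| $eV\ll E_C\ll T$ | $(eV/2\pi T)\,\tau^{-1}e^{-\tau}\ln\tau$ |
| $T\ll eV\ll E_C$ | $4Y(0)\approx2.9$ |
| $T=0$, $eV\gg E_C$ | $1.73\,(E_C/eV)^{1/2}\exp(-2.15\,eV/E_C)$ |

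The first two rows follow from the linear limit of (19),
$$R_\Sigma\,\delta G=-2\kappa\cos\theta\int_0^\infty\frac{x\,dx}{e^x-1}\,e^{-\tau\coth(x/2)} . \tag{24}$$
This formula bears on the discrepancy reported in Ref. [4]. The data there were compared with a factor $\exp[-(T/T_0)^2]$, which in our notation is $\exp(-\tau^2/3g)$. That exponent is of order $1/g$ and omits the leading term $\tau$. The omitted term is the larger one for $T<3gE_C/\pi^2$, which covers the measured range for samples I–IV. A suppression stronger than predicted in Refs. [5] is thus to be expected.

Heating of the island can be included. Apart from analyticity near the real axis, the continuation from equilibrium used only the pole of $a(t)$ and the properties (8). If the island has its own temperature $T_I$, one replaces $T^2/\sinh^2\pi Tt$ by $TT_I/(\sinh\pi Tt\,\sinh\pi T_It)$ in (1), (19) and (20).

The results are asymptotic in $g$. Anharmonic fluctuations give relative corrections of order $1/g$, enhanced by logarithms of $\Omega/\max(T,eV)$. We estimate that the displacement of the saddle point by $S_C$ changes the exponent by an amount of order $\max(T,eV)^2/gE_C^2$, again up to logarithms. The formulas therefore require
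$$\ln\frac{\Omega}{\max(T,eV)}\ll g,\qquad \max(T,eV)\ll\sqrt g\,E_C .$$
They do not describe the fully developed blockade at $T,eV\lesssim\nu$. For samples I–IV of Ref. [4], with $g$ between 6 and 16, the corrections are substantial, and we have not attempted a fit.

In summary, the instanton measure of the AES model is independent of the bias when written in terms of the poles and residues of $e^{-i\phi}$. This reduces the Coulomb oscillations of a strongly conducting transistor far from equilibrium to the single integral (19), and their higher harmonics at low energies to (20).

---

[1] D. V. Averin and K. K. Likharev, in *Mesoscopic Phenomena in Solids*, edited by B. L. Altshuler, P. A. Lee and R. A. Webb (Elsevier, Amsterdam, 1991), p. 173.

[2] V. Ambegaokar, U. Eckern and G. Schön, Phys. Rev. Lett. **48**, 1745 (1982); U. Eckern, G. Schön and V. Ambegaokar, Phys. Rev. B **30**, 6419 (1984); G. Schön and A. D. Zaikin, Phys. Rep. **198**, 237 (1990).

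[3] S. V. Panyukov and A. D. Zaikin, Phys. Rev. Lett. **67**, 3168 (1991).

[4] D. Chouvaev, L. S. Kuzmin, D. S. Golubev and A. D. Zaikin, *Strong Tunneling and Coulomb Blockade in a Single-Electron Transistor*, arXiv preprint (March 1998).

[5] D. S. Golubev and A. D. Zaikin, JETP Lett. **63**, 1007 (1996); D. S. Golubev, J. König, H. Schoeller, G. Schön and A. D. Zaikin, Phys. Rev. B **56**, 15782 (1997).

[6] S. E. Korshunov, JETP Lett. **45**, 434 (1987).

[7] X. Wang and H. Grabert, Phys. Rev. B **53**, 12621 (1996); M. V. Feigel'man, A. Kamenev, A. I. Larkin and M. A. Skvortsov, Phys. Rev. B **66**, 054502 (2002); I. S. Beloborodov, A. V. Andreev and A. I. Larkin, Phys. Rev. B **68**, 024204 (2003).

[8] S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Mech. P05003 (2004); S. L. Lukyanov and P. Werner, arXiv:cond-mat/0606453.

[9] A. Altland, L. I. Glazman, A. Kamenev and J. S. Meyer, Ann. Phys. (N.Y.) **321**, 2566 (2006); I. S. Burmistrov and A. M. M. Pruisken, Phys. Rev. B **81**, 085428 (2010).

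[10] I. S. Burmistrov, *Two-instanton approximation to the Coulomb blockade problem*, arXiv:1607.04051.

[11] M. Titov and D. B. Gutman, Phys. Rev. B **93**, 155428 (2016).

[12] A. S. Dotdaev, Ya. I. Rodionov and K. S. Tikhonov, *Instantons in the out-of-equilibrium Coulomb blockade*, arXiv:2012.04390.

[13] S. Jezouin *et al.*, Nature **536**, 58 (2016).
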